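\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\rajcode}{\mathsf{rajcode}}
\newcommand{\invcode}{\mathsf{invcode}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\hP}{\widehat{P}}

\title{Maximal pipedreams via nested antidiagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou and Yu gave a ladder move algorithm and proved that it produces the maximal pipedream of a permutation $w$, the unique one with row weight $\rajcode(w)$ and column weight $\rajcode(w^{-1})$. We give a short proof of their theorem by finding a closed formula for the output. Its non-crossing tiles form nested antidiagonals, read off from the longest increasing subsequences of $w$. Both weights are then immediate, and so are the row weights met during the algorithm.
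\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

The Grothendieck polynomial $\fG_w(\mathbf{x})$ of Lascoux and Sch\"utzenberger~\cite{LS} is, up to a change of variables, the K-polynomial of the matrix Schubert variety of $w \in S_n$~\cite{KM}. Its degree determines the Castelnuovo--Mumford regularity of that variety~\cite{RRRSW}. Pechenik, Speyer and Weigandt~\cite{PSW} computed this degree using a statistic $\rajcode(w)$, and other approaches followed~\cite{DMS,PY}. The same statistic controls the double Grothendieck polynomial.

\begin{thm}[{\cite[Theorem 1.4]{PSW}}]
\label{T: PSW}
In any term order with $x_1 < \cdots < x_n$ and $y_1 < \cdots < y_n$, the top degree part of $\fG_w(\mathbf{x},\mathbf{y})$ has leading term $\pm\, x^{\rajcode(w)} y^{\rajcode(w^{-1})}$.
\end{thm}

The polynomial $\fG_w(\mathbf{x},\mathbf{y})$ is a sum over a set $\PD(w)$ of pipedreams~\cite{FK,KM}, which we view as sets of crossings in a staircase. The \emph{row weight} and \emph{column weight} of a pipedream list its numbers of crossings in the rows and in the columns. The leading term above comes from a single pipedream, called the \emph{maximal pipedream} of $w$. Pechenik, Speyer and Weigandt asked for a direct way to find it~\cite[Remark 7.2]{PSW}. Chou and Yu answered with an algorithm whose output we denote by $\hP(w)$.

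\begin{thm}[\cite{CY}]
\label{T: Main}
For every $w \in S_n$, the pipedream $\hP(w)$ lies in $\PD(w)$, its row weight is $\rajcode(w)$, and its column weight is $\rajcode(w^{-1})$.
\end{thm}

Our purpose is to give a short, self-contained proof of Theorem~\ref{T: Main}. We first recall the algorithm. Suppose a pipedream $P$ and rows $r' < r$ satisfy the following:
\begin{itemize}
\item $(r,c) \in P$, while $(r,c+1)$, $(r',c)$ and $(r',c+1)$ are not in $P$;
\item $(i,c)$ and $(i,c+1)$ are in $P$ whenever $r' < i < r$.
\end{itemize}
The \emph{regular ladder move} at $(r,c)$ replaces $(r,c)$ by $(r',c+1)$. The \emph{K-ladder move} adds $(r',c+1)$ and keeps $(r,c)$.

The operator $L_{i,c}$ disregards all rows above row $i$. It visits the crossings of column $c$ from top to bottom and makes a regular ladder move wherever it can. The last of these moves, if there is one, is then changed to a K-ladder move. Let $\invcode(w)_i$ be the number of $j > i$ with $w(j) < w(i)$. The algorithm starts from
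$$
B(w) := \{(i,j) : 1 \le j \le \invcode(w)_i\}
$$
and runs iterations $i = n-1, \dots, 1$. Iteration $i$ applies $L_{i,n-1}, \dots, L_{i,1}$ in this order. (Iteration $n-1$ never makes a move and is omitted in~\cite{CY}.)

Our proof rests on a formula for the result. Draw $w$ as the dots $(i,w(i))$ in matrix coordinates. The \emph{level} of the dot $(i,w(i))$ is the length of a longest increasing subsequence of $w$ that begins with $w(i)$. For $k \geq 1$, let the dots of level at least $k$ occupy the rows and columns
$$
R_k = \{i_1 < \cdots < i_d\}, \qquad C_k = \{j_1 > \cdots > j_d\}.
$$
Matching these in the order shown gives the $k$th \emph{antidiagonal} of $w$,
$$
A_k := \{(i_1,j_1), \dots, (i_d,j_d)\}.
$$
Let $\Delta_n := \{(i,j) \in \mathbb{Z}_{>0}^2 : i+j \le n+1\}$ and define
$$
Q(w) := \Delta_n \setminus (A_1 \cup A_2 \cup \cdots).
$$

\begin{thm}
\label{T: Formula}
For every $w \in S_n$, we have $\hP(w) = Q(w)$.
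\end{thm}

\begin{exa}
\label{E: Formula}
Let $w = 4617352$. On the left, each dot is marked with its level. On the right, we write $k$ at the positions of $A_k$ and $+$ at the positions of $Q(w)$.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{ccccccc}
\cdot&\cdot&\cdot&3&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&2&\cdot\\
3&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1\\
\cdot&\cdot&2&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot\\
\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\qquad\qquad\qquad
\begin{array}{ccccccc}
+&+&+&3&+&2&1\\
+&+&+&2&+&1&\\
3&+&2&+&1&&\\
+&+&+&1&&&\\
2&+&1&&&&\\
+&1&&&&&\\
1&&&&&&
\end{array}
$$
For instance, $R_2 = \{1,2,3,5\}$ and $C_2 = \{6,4,3,1\}$. The row weight is $(4,4,2,3,1,1,0)$ and the column weight is $(4,5,3,1,2,0,0)$.
\end{exa}

Chou and Yu also showed that their algorithm passes through the monomials that Dreyer, M\'esz\'aros and St.~Dizier~\cite{DMS} identified as the leading monomials of the homogeneous components of $\fG_w(\mathbf{x})$. Put $\reg(w) := \sum_i (\rajcode(w)_i - \invcode(w)_i)$ and $M_0 := x^{\invcode(w)}$. For $1 \le t \le \reg(w)$, put $M_t := M_{t-1}x_i$, with $i$ maximal such that $M_{t-1}x_i$ divides $x^{\rajcode(w)}$. Our argument gives this result too.

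\begin{thm}[\cite{CY}]
\label{T: Intermediate}
The computation of $\hP(w)$ uses exactly $\reg(w)$ K-ladder moves. If $\alpha$ is the row weight just after the $t$th of them, then $x^{\alpha} = M_t$.
\end{thm}

The proof in~\cite{CY} counts the moves made in each column. It uses an auxiliary statistic, $\mathsf{movecode}$, and a simultaneous induction on two claims about consecutive iterations. We need neither, because every application of $L_{1,c}$ is described by $Q$ of an explicit permutation. We keep from~\cite{CY} the operators $L_{i,c}$ and the induction that deletes the first row. The cascade of moves in \S\ref{S: Step} was also observed there.

Sorting dots by level goes back to Schensted~\cite{Sch} and Viennot~\cite{Vie}, and it is the blob diagram of~\cite[\S4]{PSW}. The existence proof in~\cite[\S7]{PSW} starts from an explicit pipedream of a layered permutation and modifies it one simple transposition at a time. Our Proposition~\ref{P: Step} is a step of a similar kind. Recently, Han and Sun~\cite{HS} gave an algorithm for the bumpless version of the problem. To our knowledge, the formula $Q(w)$ is new. We use no result of~\cite{CY}, and Theorem~\ref{T: PSW} serves only to identify $\hP(w)$ as the maximal pipedream.

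Definitions and standard facts are collected in \S\ref{S: Background}. In \S\ref{S: Antidiagonals} we show that the antidiagonals are nested and compute the weights of $Q(w)$. In \S\ref{S: Proofs} we deduce the theorems from Proposition~\ref{P: Step}, which is proved in \S\ref{S: Step}.

\section{Background}
\label{S: Background}

\subsection{Pipedreams and ladder moves}

\begin{defn}
A \emph{pipedream} of size $n$ is a subset $P \subseteq \Delta_n$ containing no $(i,j)$ with $i+j = n+1$. Its elements are \emph{crossings}, and the other positions of $\Delta_n$ are \emph{holes}. Read the rows from top to bottom, each from right to left, and record $s_{i+j-1}$ for each crossing $(i,j)$. We write $P \in \PD(w)$ if this word has Demazure product $w$. That is, it can be turned into a reduced word of $w$ using commutations, braid relations and $s_ts_t = s_t$.
\end{defn}

It is standard that $B(w) \in \PD(w)$ and that both kinds of ladder move preserve $\PD(w)$; see~\cite{BB,Wei}. To see the latter, follow the letter of the new crossing $(r',c+1)$ to the right through the word. It passes the two crossings in columns $c+1$ and $c$ of each row strictly between $r'$ and $r$ by a relation $s_t(s_{t+1}s_t) = (s_{t+1}s_t)s_{t+1}$, and it commutes with all other letters on its way. It arrives at the place of $(r,c)$ as $s_{r+c-1}$. There it replaces the deleted letter or merges with the retained one. Hence $\hP(w) \in \PD(w)$.

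We will use the condition for a ladder move in the following form.

\begin{rem}
\label{R: Holes}
A ladder move from $(r,c)$ to $(r',c+1)$ is possible exactly when $(r',c+1)$ and $(r,c+1)$ are consecutive holes of column $c+1$, and $(r',c)$ is the only hole of column $c$ in rows $r', \dots, r$.
\end{rem}

\subsection{Levels and $\rajcode$}

The level of a dot is one more than the largest level strictly southeast of it, or $1$ if no dot lies there. This has two consequences.
\begin{itemize}
\item[(L1)] Of two dots with the same level, the higher one is further to the right.
\item[(L2)] A dot of level greater than $k \geq 1$ has a dot of level $k$ strictly to its southeast.
\end{itemize}

\begin{defn}[\cite{PSW}]
\label{D: rajcode}
For $w \in S_n$, let $\ell_i$ be the level of the dot in row $i$. Then $\rajcode(w)_i := n+1-i-\ell_i$.
\end{defn}

\begin{rem}
Chou and Yu work with the equivalent definition of Pan and Yu~\cite{PY}. For completeness, here is why the two agree. Go up the rows of the Rothe diagram $\{(i,w(j)) : i<j,\ w(i)>w(j)\}$. In each row, darken the rightmost cell whose column has no dark cell yet, if there is one. Adding all positions above dark cells gives the \emph{snow diagram}, whose row weight is their $\rajcode(w)$.

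Let $T_i$ be the set of columns $w(j)$, $j \geq i$, with no dark cell in rows $\geq i$. We get $T_i$ from $T_{i+1}$ by adding $w(i)$ and deleting the largest element smaller than $w(i)$, if any. This is Schensted's insertion: by downward induction on $i$, the $k$th largest element of $T_i$ is the rightmost column of a dot of level $k$ in rows $\geq i$. So exactly $\ell_i - 1$ elements of $T_{i+1}$ exceed $w(i)$. Row $i$ of the snow diagram occupies all the columns $w(j)$, $j > i$, except these, so it has $n+1-i-\ell_i$ cells.
\end{rem}

\section{Nested antidiagonals}
\label{S: Antidiagonals}

Fix $w \in S_n$. Each $A_k$ runs from northeast to southwest, and $A_1$ is the boundary $i+j = n+1$ of $\Delta_n$.

\begin{lem}
\label{L: Nested}
If $(i,j) \in A_{k+1}$, then $(i,j') \in A_k$ for some $j' > j$.
\end{lem}

\begin{proof}
Say $i$ is the $t$th smallest element of $R_{k+1}$, so $j$ is the $t$th largest element of $C_{k+1}$. Among the dots of level greater than $k$, there are $t$ in columns $\geq j$ but only $t-1$ in rows $< i$. So one of them is weakly southeast of $(i,j)$. By (L2), some dot $z$ of level $k$ is strictly southeast of $(i,j)$.

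Let $s$ be the number of dots of level $k$ in rows $\le i$. By (L1) they are all to the right of $z$. Together with $z$, they give $s+1$ dots of level $k$ in columns $> j$. Thus $i$ is the $(t+s)$th smallest element of $R_k$, while $C_k$ has at least $(t-1)+(s+1) = t+s$ elements greater than $j$.
\end{proof}

\begin{prop}
\label{P: Weights}
The set $Q(w)$ is a pipedream with row weight $\rajcode(w)$ and column weight $\rajcode(w^{-1})$.
\end{prop}

\begin{proof}
By Lemma~\ref{L: Nested}, the $A_k$ are disjoint subsets of $\Delta_n$. Since $Q(w)$ avoids $A_1$, it is a pipedream. A row or column whose dot has level $\ell$ meets each of $A_1, \dots, A_\ell$ once and meets no other $A_k$, so it has $\ell$ holes. Hence row $i$ has $n+1-i-\ell_i$ crossings. Transposition takes the dots of $w$ to those of $w^{-1}$ and preserves levels, so the same count gives the column weight.
\end{proof}

Next we compare two adjacent columns.

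\begin{lem}
\label{L: Columns}
Let the dots in columns $c$ and $c+1$ have levels $m$ and $h$. Let $(p_k,c)$ for $k \le m$, and $(q_k,c+1)$ for $k \le h$, be the holes of $Q(w)$ that belong to $A_k$. Then $p_m < \cdots < p_1$ and $q_h < \cdots < q_1$. Moreover:
\begin{itemize}
\item[(a)] if $k < \min(m,h)$, then $q_{k+1} < p_{k+1} \le q_k$;
\item[(b)] if $m \le h$, then column $c$ has no hole in rows $1, \dots, q_m$.
\end{itemize}
\end{lem}

\begin{proof}
For $k < m$, Lemma~\ref{L: Nested} says that $A_k$ meets row $p_{k+1}$ in a column $\geq c+1$. As $A_k$ runs from northeast to southwest, we get $p_{k+1} < p_k$, and also $p_{k+1} \le q_k$ if $k \le h$. In the same way $q_{k+1} < q_k$. Finally, $q_k < p_k$ whenever both are defined, since both holes lie on $A_k$. This gives the first inequality in (a), and it gives (b) because $(p_m,c)$ is the top hole of column $c$.
\end{proof}

\begin{cor}
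\label{C: Stuck}
No ladder move is possible in $Q(w)$.
\end{cor}

\begin{proof}
By Remark~\ref{R: Holes}, a move in column $c$ would go from $(q_k,c)$ to $(q_{k+1},c+1)$ for some $k < h$. If $k < m$, the hole $(p_{k+1},c)$ blocks it, by (a). If $k \geq m$, then $(q_{k+1},c)$ is not a hole, by (b).
\end{proof}

\section{Proof of main theorems}
\label{S: Proofs}

The following proposition describes one step of the algorithm.

\begin{prop}
\label{P: Step}
Let $v \in S_n$ have $v(1) = c+1 \geq 2$, and let $v'$ be obtained from $v$ by exchanging the values $c$ and $c+1$. Then
$$
L_{1,c}\bigl(Q(v) \setminus \{(1,c)\}\bigr) = Q(v').
$$
If $L_{1,c}$ makes a move here, it raises the first entry of the row weight by $1$ and leaves the other entries unchanged.
\end{prop}

\begin{exa}
Let $v = 34512$ and $c = 2$, so $v' = 24513$. Here is $Q(v)$, followed by $Q(v')$.
$$
\setlength{\arraycolsep}{3.5pt}
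\begin{array}{ccccc}
+&+&3&2&1\\
+&+&2&1&\\
+&+&1&&\\
2&1&&&\\
1&&&&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ccccc}
+&3&+&2&1\\
+&2&+&1&\\
+&+&1&&\\
2&1&&&\\
1&&&&
\end{array}
$$
Once $(1,2)$ is deleted, $L_{1,2}$ moves $(2,2)$ to $(1,3)$ and then makes a K-ladder move from $(3,2)$ to $(2,3)$. In effect, two holes slide one step to the left.
\end{exa}

We prove Proposition~\ref{P: Step} in \S\ref{S: Step}. First we derive the theorems from it.

\begin{proof}[Proof of Theorem~\ref{T: Formula}]
We use induction on $n$, and prove the following statement at the same time:
\begin{itemize}
\item[$(*)$] Whenever $L_{i,c}$ makes a move during the algorithm, it raises entry $i$ of the row weight by $1$ and leaves the other entries unchanged.
\end{itemize}
For $n = 1$ there is nothing to prove. Let $n > 1$ and $a := \invcode(w)_1 = w(1)-1$. Let $u \in S_{n-1}$ have the same relative order as $w(2) \cdots w(n)$. Iterations $n-1, \dots, 2$ leave row $1$ alone and compute $\hP(u)$ in the rows below it. By induction they satisfy $(*)$, and they produce $Q(u)$ shifted down one row, together with $(1,1), \dots, (1,a)$.

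For $a < c \le n$, let $v_c \in S_n$ begin with $c$ and continue in the relative order of $u$. Put
$$
D_c := Q(v_c) \setminus \{(1,j) : a < j < c\}.
$$
The dots of $v_n$ are the dot $(1,n)$, of level $1$, and the dots of $u$ shifted down with their levels unchanged. So $Q(v_n)$ is $Q(u)$ shifted down, together with $(1,1), \dots, (1,n-1)$. Thus the last iteration starts from $D_n$.

For $a < c < n$, exchanging the values $c$ and $c+1$ turns $v_{c+1}$ into $v_c$. The operator $L_{1,c}$ reads and changes only columns $c$ and $c+1$, where $D_{c+1}$ agrees with $Q(v_{c+1}) \setminus \{(1,c)\}$. By Proposition~\ref{P: Step}, we have $L_{1,c}(D_{c+1}) = D_c$, and $(*)$ holds for this step. The algorithm therefore reaches $D_{a+1} = Q(w)$. By Corollary~\ref{C: Stuck}, the remaining operators $L_{1,a}, \dots, L_{1,1}$ make no move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Main}]
We saw in \S\ref{S: Background} that $\hP(w) \in \PD(w)$. Its weights are given by Theorem~\ref{T: Formula} and Proposition~\ref{P: Weights}.
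\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Intermediate}]
An operator $L_{i,c}$ that moves anything makes exactly one K-ladder move, as its last move. By $(*)$, the row weight goes from $\invcode(w)$ to $\rajcode(w)$ in unit steps, one for each K-ladder move, so there are $\reg(w)$ such moves. Iteration $i$ raises only entry $i$, and the iterations run in decreasing order of $i$. So each step raises the last entry that has not yet reached its value in $\rajcode(w)$. This is the rule that defines $M_t$.
\end{proof}

\section{Proof of Proposition~\ref{P: Step}}
\label{S: Step}

\begin{proof}[Proof of Proposition~\ref{P: Step}]
We use the notation $m, h, p_k, q_k$ of Lemma~\ref{L: Columns} for $v$. The dot $(1,c+1)$ has level $h$. Every dot in a column $> c+1$ is southeast of it, and so has level less than $h$. Hence $1 = \min R_h$ and $c+1 = \max C_h$, which gives $q_h = 1$. Also $m \le h$, because every dot southeast of the dot in column $c$ lies in a column $> c+1$.

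In passing from $v$ to $v'$, the dots in rows $2, \dots, n$ keep their relative order and hence their levels. The dot in row $1$ gains one dot to its southeast, of level $m$. Its level becomes $\max(h,m+1)$.

\medskip
\noindent\emph{Case 1: $m = h$.} The only change in the sets $R_k$ and $C_k$ is that $R_{h+1}$ gains $1$ and $C_{h+1}$ gains $c$. These become the smallest and the largest element respectively, since no dot of $v$ in a column $\geq c$ has level greater than $h$. So $A_{h+1}$ gains $(1,c)$ and nothing else changes. Thus $Q(v') = Q(v) \setminus \{(1,c)\}$, and $L_{1,c}$ makes no move on it by Corollary~\ref{C: Stuck}.

\medskip
\noindent\emph{Case 2: $m < h$.} The only change in the sets $R_k$ and $C_k$ is that $c$ replaces $c+1$ in $C_k$ for $m < k \le h$. So $Q(v')$ is obtained from $Q(v)$ by sliding the hole $(q_k,c+1)$ to $(q_k,c)$ for each such $k$. In particular, $Q(v')$ and $Q(v)$ have the same row weight.

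Now apply $L_{1,c}$ to $Q(v) \setminus \{(1,c)\}$. Moves can start only in the rows $q_k$ with $k < h$. By Lemma~\ref{L: Columns}(b), the new hole $(1,c) = (q_h,c)$ is the only hole of column $c$ in rows $1, \dots, q_m$. So the first move takes $(q_{h-1},c)$ to $(q_h,c+1)$. It leaves two adjacent holes in row $q_{h-1}$, and the situation repeats:
$$
(q_k,c) \text{ moves to } (q_{k+1},c+1) \qquad \text{for } k = h-1, h-2, \dots, m.
$$
These moves do not affect the holes $(q_k,c+1)$ and $(p_k,c)$ with $k \le m$. Hence for $k < m$, the hole $(p_{k+1},c)$ still blocks a move at $(q_k,c)$, by Lemma~\ref{L: Columns}(a). The move at $(q_m,c)$ is therefore the last one. It becomes a K-ladder move, so $(q_m,c)$ is kept.

Compared with $Q(v)$, the result has lost the crossing $(q_k,c)$ and gained $(q_k,c+1)$ exactly for $m < k \le h$. So it is $Q(v')$. Its row weight is that of $Q(v)$, which exceeds the row weight of $Q(v) \setminus \{(1,c)\}$ by $1$ in the first entry only.
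\end{proof}

\end{document}
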